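# Exact Density of Resonances of an Open Random Hopping Chain and Its Universal Band-Centre Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the averaged density of resonances of Dyson's disordered chain coupled to a lead, for any disorder strength, any coupling and all complex energies. We then prove that near the band centre this density obeys a parameter-free law, for every sufficiently regular distribution of the hopping amplitudes.

PACS numbers: 03.65.Nk, 72.15.Rn

Keywords: resonances, random hopping, Dyson singularity, random continued fractions

## 1 Introduction

When a disordered sample is connected to a lead, its levels turn into resonances $z_n=x_n+iy_n$ with $y_n<0$. The basic statistical quantity is the averaged density of resonances (DOR),

$$\rho_{av}(x,y)=\Big\langle\sum_n\delta(x-x_n)\,\delta(y-y_n)\Big\rangle .\tag{1}$$

For a single lead, Feinberg [1] used an energy-dependent non-Hermitian Hamiltonian to write $\rho_{av}$ as the Laplacian of an integral over the distribution of one resolvent element, $G_{11}(z)$. That distribution is an input to his formula, and finding it at complex $z$ is the hard part of the problem.

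Several regimes are understood. Kunz and Shapiro [2] obtained the $1/|y|$ law for a chain weakly coupled to its lead. Klopp [3] gave a rigorous description of the narrow resonances of long Anderson chains. For weak white-noise disorder, Fyodorov and Meibohm [4] found the DOR of a semi-infinite sample, and Fyodorov [5] treated finite samples. Most recently, Fyodorov [6] found the distribution of the boundary admittance for multichannel white noise of any strength, and announced its application to resonances. All these works concern potential disorder. To our knowledge, the DOR has not been evaluated for a lattice chain at finite disorder and finite coupling, nor at a point where the localization length diverges.

We do both here for the chain with random hopping. Our first result concerns Dyson's model [7], in which the squared hoppings are gamma distributed. We find the distribution of $G_{11}(z)$ and obtain

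$$\rho_{av}=\rho_2(x,y)+\delta(x)\rho_1(y),\tag{2}$$

with $\rho_2$ and $\rho_1$ given by the explicit positive integrals (18) and (19). The energy dependence of the effective Hamiltonian is kept exactly.

Our second result is the counterpart for resonances of Dyson's singularity in the density of states. As $z\to0$,

$$\rho_2\simeq\frac{|x|}{2|y|\,|z|^2\ln^2|z|},\qquad \rho_1\simeq\frac1{2|y|\,\big|\ln|y|\big|}.\tag{3}$$

Neither the disorder nor the coupling appears in (3). We prove it pointwise for Dyson's model, and in the integrated form (21) for general hopping distributions.

Dyson solved his recursion for imaginary $z$. Marklof, Tourigny and Wolowski [8] found a complex invariant density for a different gamma continued fraction. Their normalization is a squared modulus, as it is in [6] and below. The change of variables in Section 2.2 is a two-variable extension of the Kummer–gamma independence property [9], and we use it in the manner of Burke's theorem for integrable lattices [10]. Purely imaginary resonances also occur in chiral random matrices [11]. The random walk picture of the band centre goes back to [12], and was made rigorous for the density of states in [13].

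Section 2 derives the exact DOR. Section 3 treats the band centre, first for Dyson's model and then in general. Section 4 contains some remarks on the scope of the results.

## 2 Resonances of a Random Hopping Chain Connected to a Single Lead

The chain occupies the sites $1,2,\dots$. Its site energies vanish, and $H_{n,n+1}=H_{n+1,n}=-\sqrt{A_n}$, where the $A_n>0$ are independent and identically distributed. A perfect lead with hopping $t$ is attached to site 1 by a bond $t'$. We put $\eta=t'^2/t>0$.

### 2.1 The Secular Equation

As shown in [1], the resonances are the roots of

$$1+\eta e^{ik}G_{11}(z)=0,\qquad z=-2t\cos k,\qquad 0<\mathrm{Re}\,k<\pi,\quad \mathrm{Im}\,k<0,\tag{4}$$

where $G=(z-H)^{-1}$. This strip is mapped onto $\mathrm{Im}\,z<0$. Write $s=iz=|s|e^{i\varphi}$, so that $|\varphi|<\pi/2$ and $\tan\varphi=x/|y|$. Then

$$G_{11}=\frac{i}{s+\Sigma_0(s)},\qquad \Sigma_{n-1}(s)=\frac{A_n}{s+\Sigma_n(s)}.\tag{5}$$

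Almost surely $\sum A_n^{-1/2}=\infty$, so $H$ is in the limit-point case by Carleman's criterion [14]. The continued fraction (5), truncated at level $N$ with any terminal value of nonnegative real part, therefore converges locally uniformly to $\Sigma_0$. By Hurwitz's theorem, the roots of (4) are the limits of the resonances of long finite chains. The spectral measures are even, so

$$\Sigma_n(s)=\int\frac{s\,d\mu_n(E)}{s^2+E^2},\tag{6}$$

where $\mu_n$ is a finite positive measure, not concentrated at $0$.

Since $e^{ik}=i(s+\sqrt{s^2+4t^2})/2t$, equation (4) becomes

$$\Sigma_0(s)=f(s),\qquad f(s)=\frac{\eta}{2t}\Big(s+\sqrt{s^2+4t^2}\Big)-s .\tag{7}$$

In this section we use $w=s^2=-z^2$, together with $W_n(w)=s\Sigma_n(s)$ and $\Phi(w)=sf(s)$. The resonances solve $W_0(w)=\Phi(w)$ in the plane cut along $(-\infty,0]$, and

$$W_{n-1}(\omega)=\frac{\omega A_n}{\omega+W_n(\omega)}.\tag{8}$$

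### 2.2 The Distribution of $G_{11}$

Until the end of Section 3.1, $A_n$ has the density $A^{p-1}e^{-A}/\Gamma(p)$. The parameter $p>0$ is arbitrary, and $1/p$ is the relative variance of $A_n$. The scale of this density fixes the unit of energy.

Fix $w$ in the cut plane, and let $q(\tau)=(\tau+w)(\tau+\bar w)$. Define the *coordinates* $X=(u,v)$ of a function $W$ as the real numbers for which $W(\omega)-u-v\omega$ is divisible by $q(-\omega)$. For nonreal $w$ this means $W(w)=u+vw$. For $w>0$ it means in addition that $W'(w)=v$. By (6), the coordinates of $W_n$ are

$$u=|w|^2\int\frac{d\mu_n}{q(E^2)}>0,\qquad v=\int\frac{E^2\,d\mu_n}{q(E^2)}>0 .$$

We also need an equivalent pair of positive variables,

$$\tau=\frac{|w|^2v}{u},\quad B=\frac{|u+vw|^2}{u}\qquad\Longleftrightarrow\qquad u=\frac{|w|^2B}{q(\tau)},\quad v=\frac{B\tau}{q(\tau)}.\tag{9}$$

They satisfy $du\,dv/uv=dB\,d\tau/B\tau$ and

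$$(u+v\omega)(\omega+\tau)-B\omega=v\,q(-\omega).\tag{10}$$

Thus $\omega B/(\omega+\tau)$ has coordinates $(u,v)$. We shall show that the coordinates of $W_0$ have the density

$$P_w(u,v)=\frac{1}{|Z(w)|^2}\,\frac1{uv}\Big(\frac v{1+v}\Big)^pe^{-B-\tau},\qquad Z(w)=\int_0^\infty\frac{\xi^{p-1}e^{-\xi}}{(w+\xi)^p}\,d\xi .\tag{11}$$

Here $Z(w)=\Gamma(p)U(p,1,w)$, with $U$ the Tricomi function.

Consider first the normalization. For $w_1,w_2>0$, write $Z(w_1)Z(w_2)$ as a double integral and substitute

$$\xi_1=\frac{Bw_1}{w_1+\tau},\qquad \xi_2=\frac{\tau(w_1+\tau+B)}{w_1+\tau}.$$

This is a bijection of the positive quadrant, with $\xi_1+\xi_2=B+\tau$ and $d\xi_1d\xi_2/\xi_1\xi_2=dB\,d\tau/B\tau$. It gives

$$Z(w_1)Z(w_2)=\iint\Big[\frac{B\tau}{(w_1+\tau)(w_2+\tau)+B\tau}\Big]^pe^{-B-\tau}\,\frac{dB\,d\tau}{B\tau}.\tag{12}$$

Both sides are real-analytic in $(w_1+w_2,\,w_1w_2)$ on the connected region $w_1w_2>0$, $w_1+w_2>-2\sqrt{w_1w_2}$. Hence (12) also holds for $w_1=w$, $w_2=\bar w$. The bracket is then $v/(1+v)$, so $P_w$ has total mass one.

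Now consider one step of (8). Let $W_1$ have coordinates $X_1=(u_1,v_1)$, with associated variables $B_1,\tau_1$. The coordinates $X=(u,v)$ of $W_0$ are those of $\omega A_1/(u_1+(1+v_1)\omega)$. We complete this relation to a change of three variables:

$$B=\frac{A_1}{1+v_1},\qquad \tau=\frac{u_1}{1+v_1},\qquad \tilde A_1=\frac{v_1B(1+v)}{v}.\tag{13}$$

The map $(A_1,u_1,v_1)\mapsto(\tilde A_1,u,v)$ is a bijection of $(0,\infty)^3$. In logarithmic variables it is a composition of triangular maps of unit Jacobian. Moreover,

$$B_1+\tau_1=u_1+2v_1\mathrm{Re}\,w+\frac{|w|^2v_1(1+v_1)}{u_1}=\tau+\frac{v_1q(\tau)}\tau=\tau+\frac{v_1B}v .$$

It follows that

$$A_1+B_1+\tau_1=\tilde A_1+B+\tau,\qquad \frac{A_1v_1}{1+v_1}=\frac{\tilde A_1v}{1+v}.\tag{14}$$

These two identities show that the map preserves the product of the gamma law and $P_w$.

In particular, $P_w$ is stationary under (8). Start the recursion at level $N$ from $u+v\omega$, with $(u,v)$ drawn from $P_w$, and let $N\to\infty$. The convergence noted in Section 2.1 proves (11).

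### 2.3 A Regeneration Identity

To count zeros we need the law of $W_0'(w)$ given $W_0(w)$. The variables $\tilde A_n$ supply it.

Let $X_n$ be the coordinates of $W_n$, and apply (13) at every site, $(A_n,X_n)\mapsto(\tilde A_n,X_{n-1})$. The variables $A_1,\dots,A_N,X_N$ are independent. Applying the map successively at $n=N,\dots,1$ shows that $X_0,\tilde A_1,\dots,\tilde A_N$ are independent, and that each $\tilde A_n$ has the gamma law. So the functions $\tilde W_n$, built by (8) from the $\tilde A_n$, describe a copy of the chain that is *independent of $X_0$*.

The two chains are related by the Möbius map

$$\Psi_X(Y)=\frac{(1+v)B\omega+(u+v\omega)Y}{(1+v)(\omega+\tau)+Y}.\tag{15}$$

Indeed, substitute (13) and use $u/v=|w|^2/\tau$, $(1+v_1)\tau_1=|w|^2v_1/\tau$ and $B_1+\tau_1=\tau+v_1B/v$. One finds

$$\Psi_{X}\Big(\frac{\omega\tilde A_1}{\omega+Y}\Big)=\frac{\omega B\,\big[Y+(1+v_1)\omega+|w|^2v_1/\tau\big]}{(\omega+\tau)(\omega+Y)+\omega v_1B/v}=\frac{\omega A_1}{\omega+\Psi_{X_1}(Y)} .$$

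For $\omega>0$, the positive numbers $\Psi_{X_n}(\tilde W_n(\omega))$ therefore obey (8). By convergence of the continued fraction, they equal $W_n(\omega)$. Using (10) and analytic continuation, we obtain for all $\omega$ in the cut plane

$$W_0(\omega)=u+v\omega-\frac{v(1+v)(\omega-w)(\omega-\bar w)}{(1+v)(\omega+\tau)+\tilde W_0(\omega)} .\tag{16}$$

Differentiating at $\omega=w$ gives

$$W_0'(w)=v\chi,\qquad \chi=\frac{(1+v)(\bar w+\tau)+\tilde u+\tilde vw}{(1+v)(w+\tau)+\tilde u+\tilde vw},\tag{17}$$

where $(\tilde u,\tilde v)$ has density $P_w$ and is independent of $(u,v)$. Comparing imaginary parts shows that $|\chi|\le1$.

### 2.4 The Averaged DOR

At a resonance, $\Phi(w)=W_0(w)$. A nonreal resonance must therefore lie in the open set $\Omega$ where $\Phi(w)=u+vw$ with $u,v>0$. A real one must have $\Phi(w)>0$.

Let $\psi$ be continuous with compact support in $\Omega$, and let $\pi_w$ be the density of $W_0(w)$. The area formula gives, for almost every small complex $\zeta$,

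$$\Big\langle\sum_{W_0(w)-\Phi(w)=\zeta}\psi(w)\Big\rangle=\int\psi(w)\,\pi_w(\Phi+\zeta)\,\Big\langle|W_0'-\Phi'|^2\,\Big|\,W_0=\Phi+\zeta\Big\rangle\,d^2w .$$

We must justify setting $\zeta=0$. The right side is continuous in $\zeta$, by (11) and (17). The sum on the left is almost surely continuous at $\zeta=0$, by Hurwitz's theorem. By Jensen's formula, the number of roots in a small disc around $w_0$ is at most

$$C\big(1+\ln^+A_1+\ln^+|W_0(w_0)-\Phi(w_0)-\zeta|^{-1}\big),$$

because $|W_0|\le CA_1$ locally. The density $\pi_{w_0}$ is bounded near $\Phi(w_0)$, so this quantity has a second moment bounded uniformly in small $\zeta$. Hence the left side is continuous at $0$ as well.

The same argument applies on the positive axis, with $|W_0'-\Phi'|$ in place of its square. There the continuity of the sum requires that double roots have probability zero. This is Bulinskaya's lemma [15]: a $C^1$ process with locally bounded one-point density almost surely has no zero at which its derivative vanishes.

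It remains to return to the variable $z$. We have $\pi_w=P_w/|\mathrm{Im}\,w|$, $|\mathrm{Im}\,w|=2|xy|$ and $d^2w=4|z|^2dx\,dy$. We thus arrive at (2), with the following two densities.

**Off the imaginary axis**, put $w=-z^2$ and define real $u,v$ by $\Phi(w)=u+vw$. Then $\rho_2=0$ unless $u,v>0$, and in that case

$$\boxed{\;\rho_2(x,y)=\frac{2|z|^2}{|xy|}\,P_w(u,v)\int_0^\infty\!\!\int_0^\infty P_w(\tilde u,\tilde v)\,\big|v\chi-\Phi'(w)\big|^2\,d\tilde u\,d\tilde v .\;}\tag{18}$$

**On the imaginary axis**, put $w=y^2$. Then $\rho_1=0$ unless $\Phi=\Phi(w)>0$, and in that case

$$\boxed{\;\rho_1(y)=2|y|\int_0^{\Phi/w}P_w(\Phi-vw,v)\,\big|v-\Phi'(w)\big|\,dv .\;}\tag{19}$$

These formulas hold for all $p,t,\eta>0$.

## 3 The Band Centre and the Universal Limit of the DOR

### 3.1 Dyson's Chain

Let $\ell=-\ln|s|\to\infty$, with $|\varphi|$ in a compact subset of $(0,\pi/2)$. Then $f=\eta+O(s)$ and $|Z|=2\ell+O(1)$. Up to factors $1+o(1)$,

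$$v=\frac{\eta}{2|s|\cos\varphi},\quad u=|w|v,\quad\tau=|w|,\quad \Phi'=ve^{-i\varphi}\cos\varphi,\quad P_w(u,v)=\frac1{4\ell^2|w|v^2}.$$

Put $Y=\tilde u+\tilde vw$. By (17), $\chi\to1$ if $|Y|/|s|\to\infty$, and $\chi\to e^{-2i\varphi}$ if $|Y|/|s|\to0$. In both cases $|\chi-e^{-i\varphi}\cos\varphi|\to|\sin\varphi|$.

The intermediate case has vanishing probability. Indeed, $|Y|=\tilde B|w|/|w+\tilde\tau|$, so the condition $C^{-1}\le|Y/s|\le C$ confines $\ln\tilde B$ to an interval of fixed length. The density of $(\ln\tilde B,\ln\tilde\tau)$ is

$$O(\ell^{-2})\,\min\{1,(\tilde\tau/|w|^2)^p\}\,e^{-\tilde\tau}.$$

Integration over $\ln\tilde\tau$ bounds the probability by $O(1/\ell)$. Since $|\chi|\le1$, the integral in (18) is $v^2\sin^2\varphi\,(1+o(1))$. This gives the first formula in (3).

In (19), substitute $v=\theta\Phi/w$:

$$\rho_1=\frac2{|y|Z^2}\int_0^1\Big|\theta-\frac{w\Phi'}\Phi\Big|\Big(\frac{\theta\Phi}{w+\theta\Phi}\Big)^p\exp\Big(-\frac{\Phi+w\theta}{1-\theta}\Big)\frac{d\theta}{\theta(1-\theta)} .$$

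Here $w\Phi'/\Phi=\frac12+O(y)$. The logarithmic divergences at the two ends are cut off where $\theta$ and $1-\theta$ are of order $|y|$. Each end contributes $\ell/2+O(1)$, and the second formula in (3) follows.

### 3.2 General Hopping Distributions

From now on we assume only that

$$\ln A_n\ \text{has a bounded density, and}\quad \langle A_n^{\epsilon}+A_n^{-\epsilon}\rangle<\infty\ \text{ for some }\epsilon>0 .\tag{20}$$

Fix $t,\eta>0$ and $0<\varphi_1<\varphi_2<\pi/2$. Among the resonances with $e^{-\ell-\Delta}<|z|\le e^{-\ell}$, let $N_1$ count those with $\varphi=0$, and let $N_2$ count those with $\varphi_1\le\varphi\le\varphi_2$. We shall prove that as $\ell\to\infty$, uniformly in $\Delta\ge\ell^{1/4}$,

$$\boxed{\;\langle N_1\rangle\sim\frac12\ln\Big(1+\frac\Delta\ell\Big),\qquad \langle N_2\rangle\sim\frac12\Big(\frac1\ell-\frac1{\ell+\Delta}\Big)\ln\frac{\cos\varphi_1}{\cos\varphi_2}.\;}\tag{21}$$

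These are the integrals of (3) over the two regions. In particular, for small fixed $r_0$, the mean number of imaginary resonances with $r<|z|<r_0$ grows like $\frac12\ln|\ln r|$. By contrast, each of the sectors almost surely contains only finitely many resonances near the origin.

By summing over adjacent windows, it suffices to treat $\frac12\ell^{1/4}\le\Delta\le2\ell^{1/4}$. Set

$$\lambda=\ln^2\ell,\qquad\Lambda=\ln^3\ell,\qquad K=2\lfloor\ell^{1.9}\rfloor .$$

We call a quantity *negligible* if it decays faster than every power of $\ell$. The *window* is the set $e^{-\ell-\Delta}\le|s|\le e^{-\ell}$, $|\varphi|\le\varphi_2$. All estimates below also hold on any fixed enlargement of it within $|\varphi|<\pi/2$.

From (6),

$$\cos\varphi\le\frac{|\Sigma_n(s)|}{\Sigma_n(|s|)}\le\frac1{\cos\varphi},\qquad \Big|\frac{d\ln\Sigma_n}{d\ln s}\Big|\le1\quad(s>0).\tag{22}$$

Divide the window into $O(\Delta)$ cells of unit length in $\ln|s|$, with real centres $s_j$. By (7) and (22), a cell can contain a resonance only if $|\ln\Sigma_0(s_j)|\le C$. Jensen's formula then bounds the number of resonances in it by $C(1+\ln^+|\Sigma_0(s_j)-f(s_j)|^{-1})$.

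Now $\ln\Sigma_0(s_j)$ is $\ln A_1$ plus an independent variable, so it has a uniformly bounded density. The number of resonances in a cell therefore has a uniform exponential tail. By the Cauchy–Schwarz inequality, we may discard events of negligible probability. In particular, we may assume that no cell contains more than $\lambda$ resonances.

### 3.3 Separating the First $K$ Bonds

Let $T_n=\sum_{j\le n}(-1)^{j-1}\ln A_j$, and write $T=T_K$ and $\Sigma=\Sigma_K$. Then $T$ and $\Sigma$ are independent. Outside a negligible event, $\max_{n\le K}|T_n|\le\ell/8$.

Suppose that $s$ is in the window, and that either $|\Sigma_0(s)|$ or $|\Sigma(s)|$ lies between $e^{-\ell/2}$ and $e^{\ell/2}$. Iterate

$$\Sigma_{n-1}\Sigma_n=A_n(1-s\Sigma_{n-1}/A_n)=\frac{A_n}{1+s/\Sigma_n}$$

forwards or backwards, respectively. By induction, every correction factor is $1+O(e^{-\ell/4})$. Thus

$$\Sigma_0(s)=e^{T}\Sigma(s)\big(1+O(e^{-\ell/5})\big).\tag{23}$$

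By (22), relation (23) holds throughout the window whenever the window contains a resonance. It also holds whenever $T+\ln\Sigma=O(\Delta)$ at some real point of the window. We may therefore count the solutions of $e^T\Sigma(s)(1+o(1))=\eta$.

The variable $T$ is a sum of $K/2$ independent copies of $\ln A_1-\ln A_2$. This difference has a continuous density that is positive at $0$, so its law contains a uniform component. Outside a negligible event, at least $K/C$ of the summands are drawn from that component. A sum of $m$ uniform variables has a unimodal density of height $O(m^{-1/2})$ and slope $O(1/m)$, the last two bounds following by Fourier inversion.

Hence, up to a measure of negligible mass, $T$ has a density $g$ with

$$\|g\|_\infty+\|g'\|_1\le CK^{-1/2},\qquad\|g'\|_\infty\le C/K,\qquad\int_{-\ell}^{\ell}g\to1 .\tag{24}$$

The last property holds because $K=o(\ell^2)$.

### 3.4 Reduction to Two Parameters

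Let $S_n=\sum_{j\le n}(-1)^{j-1}\ln A_{K+j}$ and $c_n=\exp((-1)^nS_n)$. Then

$$\frac1\Sigma=sc_1+\cfrac1{sc_2+\cfrac1{sc_3+\cdots}} .$$

For $s>0$, $\Sigma$ is the resistance of a ladder with shunt conductances $sc_1,sc_3,\dots$ and series resistances $sc_2,sc_4,\dots$. Let $M_n$ and $L_n$ be the sums of the $c_j$ over odd and even $j\le n$, respectively. We derive two-sided bounds of the kind familiar for Krein strings.

Moving a shunt towards the input lowers the resistance, since $1/(b+1/(a+\zeta))\le a+1/(b+1/\zeta)$ for positive $a,b,\zeta$. A block with sums $L,M$, terminated by a resistance $\zeta$, therefore has resistance between

$$\frac1{sM+1/(sL+\zeta)}\qquad\text{and}\qquad sL+\frac1{sM+1/\zeta}.$$

We claim that, for even $0<n<m$ and any even $m'>0$,

$$\Big(sM_n+\frac1{sL_m}\Big)\frac{1-(s^2L_mM_m)^{-1}}{(1+s^2L_nM_n)^2}\le\frac1\Sigma\le sM_{m'}+\frac1{sL_{m'}} .\tag{25}$$

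The right inequality is the first block bound with $\zeta=0$. For the left one, put $a=sL_n$, $b=sM_n$, $\beta=s(M_m-M_n)$ and $d=s(L_m-L_n)+1/\beta$. The second block bound, applied to $(0,n]$ and $(n,m]$, gives

$$\Sigma\le a+\frac d{1+bd}\le\frac{(1+ab)^2}{b+1/(a+d)} .$$

With $r=sL_m$ we also have

$$b+\frac1{a+d}=\Big(b+\frac1r\Big)\Big(1-\frac1{(1+r\beta)(1+rb)}\Big),\qquad(1+r\beta)(1+rb)\ge s^2L_mM_m .$$

This proves (25). The same proof gives (25) with $\Sigma\leftrightarrow1/\Sigma$ and $L\leftrightarrow M$.

We now observe $S_n$ only at even times, where it is a symmetric random walk with $S_0=0$. Let $U_n$ be its running maximum, $-D_n$ its running minimum, and $R_n=U_n+D_n$ its range. Outside a negligible event, $|\ln A_j|\le\lambda$ for $j\le K+\ell^3$, and the range exceeds $3\ell$ before time $\ell^3$. Then, for $2\le n\le\ell^3$,

$$\ln L_n=U_n+O(\lambda),\qquad\ln M_n=D_n+O(\lambda).$$

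We shall use the gambler's ruin estimate. For $a+b$ of order $\ell$, the walk leaves $(-b,a)$ through the top with probability $b/(a+b)+O(\lambda/\ell)$. This follows by optional stopping, since the mean overshoot is $O(\lambda)$.

Put $R_-=2\ell-\Lambda$ and $R_+=2(\ell+\Delta)+\Lambda$. Let $n_0$ be the first time at which $R_n\ge R_-$, and let $h=(U_{n_0}-D_{n_0})/2$. For $0<a<R_-$, an exit from $(a-R_-,a)$ through the top implies $U_{n_0}\ge a$. An exit through the bottom implies $D_{n_0}\ge R_--a$.

Since $R_{n_0}=R_-+O(\lambda)$, the distribution function of $h$ is within $O(\Lambda/\ell)$ of the uniform one on $[-\ell,\ell]$. Integrating by parts and using (24), we get

$$\langle g(-h)\rangle=\frac{1+o(1)}{2\ell}.\tag{26}$$

Suppose that the walk is at its maximum at time $n_0$. The other case is treated identically, using the dual form of (25). Let $n_1$ be the first later time at which either $R_n\ge R_+$ or $S_n\le-D_{n_0}+\Lambda$. We call the second alternative a *crossing*. Let $n_2\ge n_1$ be the first time at which $R_n\ge R_+$. We call the realization *irregular* if there is a crossing and the walk returns to $S_n\ge U_{n_1}-\Lambda$ between $n_1$ and $n_2$.

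For a regular realization, put $M=M_{n_0}$ and $L=L_{n_1}$. The stopping rules give $M_{n_1}/M=1+O(e^{-\Lambda/2})$ and $L_{n_2}/L=1+O(e^{-\Lambda/2})$. For real $s$ in the window,

$$s^2L_{n_0}M_{n_0}\le e^{-\Lambda/2},\qquad s^2L_{n_2}M_{n_2}\ge e^{\Lambda/2}.$$

Taking $(n,m,m')=(n_0,n_2,n_1)$ in (25), we obtain $1/\Sigma=(1+o(1))(sM+1/sL)$. Equivalently,

$$\Sigma(s)=(1+o(1))\sqrt{L/M}\;\big[2\cosh\ln(s/s_*)\big]^{\mp1},\qquad s_*=(LM)^{-1/2}.\tag{27}$$

The lower sign belongs to the case in which the walk is at its minimum at time $n_0$. In both cases

$$-\ln s_*=\tfrac12R_{n_1}+O(\lambda),\qquad \tfrac12\ln(L/M)=h+O(\Delta).$$

By (22), the ratio of the two sides of (27) is bounded on a larger sector. Vitali's theorem, applied cell by cell, extends (27) uniformly to the complex window. The logarithmic derivative of the factor $1+o(1)$ with respect to $\ln s$ also tends to zero.

Finally, condition on the walk up to time $n_0$. For $2\ell\le R\le R_+$, the gambler's ruin estimate gives

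$$\mathrm{Prob}(\text{crossing before the range reaches }R)=\frac{R-2\ell}{2\ell}+O(\Lambda/\ell).\tag{28}$$

Call a crossing *central* if $\ell+\Lambda\le R_{n_1}/2\le\ell+\Delta-\Lambda$. By (28), a central crossing has conditional probability $(1+o(1))\Delta/\ell$, and any other crossing has probability $O(\Lambda/\ell)$.

After a crossing, the walk need only descend by $O(\Delta)$ to reach the range $R_+$. A return requires it to climb by about $2\ell$ first, which has probability $O(\Delta/\ell)$. Irregular realizations therefore have conditional probability $O(\Delta^2/\ell^2)$.

### 3.5 Counting the Resonances

We now fix the whole walk $S$ and average over $T$. By (23), a given cell is occupied only if $T$ lies in an interval of bounded length. By (24), the mean number of resonances in the window is then $O(\Delta\lambda K^{-1/2})$ for any realization. Moreover, an interval $J$ lying within $O(\Delta)$ of $-h$ satisfies

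$$\mathrm{Prob}(T\in J)=|J|\,\big(g(-h)+O(\Delta/K)\big)\tag{29}$$

up to a negligible error, and $\Delta/K=o(1/\ell)$.

*The imaginary axis.* Realizations with a crossing contribute $O(\Delta^2\lambda/\ell\sqrt K)=o(\Delta/\ell)$ to $\langle N_1\rangle$. Without a crossing, $s_*$ lies far below the window, and (27) reduces to a constant times $s^{\mp1}(1+o(1))$.

The function $\ln(\Sigma_0/f)$ is then monotone in $\ln s$, with slope $\mp1+o(1)$, whenever it can vanish. So $N_1$ lies between the indicators of two events $T\in J$, with $|J|=\Delta+o(1)$. Equations (26), (28) and (29) give $\langle N_1\rangle\sim\Delta/2\ell$.

*The sector.* Irregular realizations contribute $O(\Delta^3\lambda/\ell^2\sqrt K)=o(\Delta/\ell^2)$ to $\langle N_2\rangle$. For a regular one, write $\ln(s/s_*)=\alpha+i\varphi$. At a resonance the argument of (27) must be $o(1)$. Since

$$\arg\cosh(\alpha+i\varphi)=\arctan(\tanh\alpha\,\tan\varphi)$$

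and $\varphi\ge\varphi_1$, this forces $\alpha=o(1)$. Thus $N_2=0$ when there is no crossing.

Near the segment $i[\varphi_1,\varphi_2]$ the function $\cosh$ is univalent, and on the segment it equals $\cos\varphi$. By Rouché's theorem $N_2\le1$, and $N_2=1$ requires $T$ to lie in an interval of bounded length. Non-central crossings therefore contribute $O(\Lambda/\ell\sqrt K)=o(\Delta/\ell^2)$.

For a regular central crossing, Rouché's theorem places $N_2$ between the indicators of two events $T\in J$, with $|J|=\ln(\cos\varphi_1/\cos\varphi_2)+o(1)$. The conditional probability of such a crossing is $(1+o(1))\Delta/\ell$, uniformly in $h$. Hence (26) and (29) give

$$\langle N_2\rangle\sim\frac\Delta\ell\cdot\frac1{2\ell}\,\ln\frac{\cos\varphi_1}{\cos\varphi_2}.$$

This completes the proof of (21). The proof makes no use of the exact solution, so the constants in (3) have been obtained in two independent ways.

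## 4 Concluding Remarks Concerning Other Leads and Correlations

The lead enters Section 2.4 only through $\Phi$. Formulas (18) and (19) therefore hold for any lead whose $\Phi$ is holomorphic in the cut plane and real on the positive axis. For such a lead, the proof of (21) requires only that $f(s)$ tend to a positive constant as $s\to0$ in sectors.

Identity (16) can be applied again to $\tilde W_0$ at a second energy, and so on. This expresses the values of $G_{11}$ at finitely many energies through finitely many independent variables with the densities (11). We have not worked out the resulting correlation functions.

For general hopping distributions we have proved (3) only in the integrated form (21), on the imaginary axis and in sectors that stay away from both axes. A pointwise version for general distributions remains open, as does the extension to several channels.
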